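\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand\R{\mathbf{R}}
\newcommand\Z{\mathbf{Z}}
\allowdisplaybreaks

\begin{document}

\title[Multiple edges, lattices and the embedding problem]
{Multiple edges, lattice orders and the\\ embedding problem for the braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The embedding problem is solved for all linearly spanned graphs, with
multiple edges allowed. On four or more vertices only the Artin graph
and the inner-complete graph have the embedding property. With no
hypothesis on the graph, it is shown that these two also give the only
Garside monoids of the braid group whose atoms are half twists.
\end{abstract}

\section{Introduction}

A graph $X$ drawn in the plane with $n$ vertices gives a set of half
twists in the braid group $B_n$, and these generate a submonoid $M_X$.
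The graph has the \emph{embedding property} if one finite set of
positive relations presents both $B_n$ and $M_X$. This holds for the
Artin generators \cite{Ga} and for the band generators \cite{BKL}. Han
and Ko \cite{HK} studied linearly spanned graphs, a class containing
the planar graphs of Sergiescu \cite{Se}. They proved that no other
such graph \emph{without multiple edges} has the embedding property,
and they left graphs with multiple edges open. Dehornoy \cite{De}
later answered their question for a presentation of $B_3$. Guynee
\cite{Gu} has recently obtained negative results for the infinite set
of all half twists.

Our first aim is to finish the classification. Theorem~\ref{main}
says that a linearly spanned graph with $n\ge4$ vertices, with or
without multiple edges, has the embedding property only if it is the
Artin graph or the inner-complete graph. On three vertices every
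linearly spanned graph has it. In view of \cite{De} we claim no
priority on three strands, but we prove the two presentations needed
there, since the case $n=4$ rests on them.

Our second aim is to drop every hypothesis on the graph, at the price
of asking more of the monoid. The solutions of the word problem in
\cite{Ga,BKL} use the fact that divisibility is a lattice order.
Theorem~\ref{lattice} says that no other finite set of half twists
has this property, however its arcs intersect. Birman and Brendle
\cite{BB} asked whether $B_n$ has Garside structures other than the
classical and the dual one. The theorem shows that it has none whose
atoms are half twists. Some condition on the atoms is needed, since
$\sigma_1$ and $\sigma_1\sigma_2$ generate a Garside monoid in $B_3$;
see \cite{Go}.

We do not decide the embedding property itself for all graphs that are
not linearly spanned.

\section{Immersed graphs and known presentations}

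We regard $B_n$ as the mapping class group of a disk with $n$
punctures, called \emph{vertices}. An \emph{arc} joins two distinct
vertices and is identified with the positive half twist along it. The
image of an arc $x$ under a braid $g$ is then $g(x)=gxg^{-1}$. A
\emph{graph} is a finite set $X$ of pairwise non-isotopic arcs, its
\emph{edges}, drawn with minimal intersection. Graphs are taken up to
orientation-preserving homeomorphism. The \emph{length} of a braid is
its exponent sum. Reflection followed by inversion is an
anti-automorphism of $B_n$ preserving half twists, so finite
presentability of $M_X$ is also invariant under reflection of $X$.

Two arcs $x,y$ are \emph{adjacent} if they meet only in one common
endpoint. Then $xyx=yxy$, and each of the two angles between them
spans a thin triangle. The third sides of these triangles are
$x(y)=y^{-1}(x)$ and $x^{-1}(y)$. Two arcs are \emph{parallel} if they
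meet exactly in both endpoints. They then bound a \emph{digon}, which
has at least one vertex inside.

The \emph{Artin graph} is the path $\sigma_1,\dots,\sigma_{n-1}$. Its
monoid is presented by the braid relations \cite{Ga}. The
\emph{inner-complete graph} consists of all chords of a convex
$n$-gon. Its monoid is presented by commutation of disjoint chords and
by the relations $xy=yz=zx$ for the suitably ordered sides of each
triangle \cite{BKL}. Both are Garside monoids with group of fractions
$B_n$.

Following \cite{HK}, a graph is \emph{linearly spanned} if it is
connected and no closed curve in it that passes through a crossing
bounds a region with a vertex inside. Connected subgraphs inherit this
property, and edges with a common endpoint do not cross. Two further
consequences are immediate.
\begin{enumerate}
\item[(L1)] No edge crosses a side of a digon.
\item[(L2)] Suppose an embedded path in the graph runs inside a digon
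from one corner to the other and passes through a crossing. Then it
contains every vertex inside the digon.
\end{enumerate}
In particular, an edge at one corner never crosses an edge at the
other corner inside the digon.

\begin{thm}[Han--Ko {\cite[Theorems 3.4 and 4.5]{HK}}]\label{HK}
Let $X$ be linearly spanned and without multiple edges. Then $M_X$ is
finitely presented if and only if $X$ is the Artin graph or the
inner-complete graph.
\end{thm}

Their Theorem 4.5 is phrased in terms of the embedding property. The
two forms agree because their Theorem 3.4 supplies finitely many
positive relations that present the group.

We use the Nielsen--Thurston action; see \cite{SW}. Give the punctured
disk a hyperbolic metric with cusps and geodesic boundary, and fix a
lift $\tilde\partial$ of the boundary to the universal cover. The rest
of the circle bounding the cover is a line $\R$, on which $B_n$ acts
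by increasing maps. We orient it so that $x\xi\ge\xi$ for every half
twist $x$ and all $\xi\in\R$. An arc $r$ from the boundary to a vertex
determines a point of $\R$, and $x$ fixes this point exactly when $x$
can be made disjoint from $r$.

For a subdisk $E$, let $B(E)$ be its braid group and put
$X_E=X\cap B(E)$. The disk \emph{around} a tree or a digon is a thin
neighborhood of it. The next lemma is a form of
\cite[Theorem 4.1]{HK} that needs no assumption on the graph.

\begin{lem}\label{face}
If a product of half twists lies in $B(E)$, then so does each factor.
Hence if $M_X$ is finitely presented, so is $M_{X_E}$.
\end{lem}
\begin{proof}
Join the vertices outside $E$ to the boundary by disjoint arcs missing
$E$. The product fixes the corresponding points of $\R$ and no factor
decreases them, so every factor fixes them. Thus every factor misses
these arcs and lies in $B(E)$. It follows that a derivation starting
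from a word over $X_E$ uses only relations over $X_E$.
\end{proof}

We follow strands through a word from left to right, and name each
strand by its initial vertex. A letter \emph{moves} the two strands at
its endpoints. The \emph{weight} of a strand is the algebraic number
of crossings in which it takes part, and depends only on the braid.
Writing a half twist $x$ as $g\sigma_1g^{-1}$, one sees that $x$ adds
$0$ to the weight of a strand that it does not move, and that $x^2$
adds $2$ to the weight of a strand that $x$ moves.

\section{Positive presentations from graphs with three vertices}

Put $\beta=\sigma_1$, $\alpha=\sigma_2$, $\mu=\beta(\alpha)$ and
$\gamma=\beta^2(\alpha)$. The arcs $\alpha,\gamma$ bound a digon with
the vertex $1$ inside, and $\beta,\mu$ join $1$ to its corners $2,3$.
So the linearly spanned graphs with three vertices and a multiple edge
are $\{\alpha,\beta,\gamma,\mu\}$ and $\{\alpha,\beta,\gamma\}$. The
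relations \eqref{N3} below are the ones proposed in \cite{HK}.

\begin{thm}\label{three}
The monoid generated by $\alpha,\beta,\gamma,\mu$ is presented by
\begin{equation}\label{N4}
\beta\alpha=\alpha\mu=\mu\beta,\qquad \beta\mu=\mu\gamma=\gamma\beta,
\end{equation}
and the monoid generated by $\alpha,\beta,\gamma$ is presented by
\begin{equation}\label{N3}
\alpha\beta\alpha=\beta\alpha\beta,\quad
\beta\gamma\beta=\gamma\beta\gamma,\quad
\gamma\beta^2=\beta^2\alpha,\quad
\alpha\gamma\beta=\beta\alpha\gamma .
\end{equation}
Both graphs have the embedding property.
\end{thm}
\begin{proof}
The relations hold in $B_3$, and \eqref{N3} follows positively from
\eqref{N4}. Eliminating $\gamma$ and $\mu$ shows that each set
presents $B_3$. We treat the two monoids together, writing $\doteq$
for positive equivalence.

Consider the oriented graph with states $j\in\Z/4$, a loop $L_j$ at
$j$, and two arrows $R_j,D_j$ from $j$ to $j+1$. Label the arrows by
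words as follows.
$$\begin{array}{c|cccc}
j&0&1&2&3\\ \hline
L_j&\beta&\gamma&\mu&\alpha\\
R_j&\gamma&1&1&\alpha\\
D_j&\gamma\beta&\beta&\beta&\beta\alpha
\end{array}$$
A path is \emph{allowed} if it starts and ends at even states and,
when there are three generators, avoids $L_2$. Its \emph{shape} is the
word in $L,R$ left after deleting the $D$'s. The relations give
$$R_jD_{j+1}\doteq D_jR_{j+1},\qquad L_jD_j\doteq D_jL_{j+1},\qquad
D_0D_1\doteq D_2D_3 .$$
With three generators, the two identities involving $L_2$ are replaced
by $L_1D_1D_2\doteq D_1D_2L_3$.

\emph{Step 1. Allowed paths with the same initial state, shape and
number of $D$'s have positively equivalent labels.} Record a path by
the numbers $d_1\le\dots\le d_m$ of $D$'s preceding the letters of its
shape. The state of the $i$-th letter depends only on $d_i$, so the
termwise maximum of two allowed sequences is allowed. We reach it from
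either one by raising $d_m,\dots,d_1$ in turn. Each change moves one
letter across consecutive $D$'s, as the identities permit.

\emph{Step 2. Allowed paths representing the same braid have
positively equivalent labels.} Put $F_j=D_0\cdots D_{j-1}$ in $B_3$.
The identities give $F_jL_jF_j^{-1}=\beta$ and
$F_jR_jF_{j+1}^{-1}=\mu^{-1}$. Also $F_{2i}=\Lambda^i$, where
$\Lambda=\beta\mu\beta$ exchanges $\beta$ and $\mu$ by conjugation. So
an allowed path represents $w\Lambda^i$, where $2i$ is the number of
its $R$'s and $D$'s. Here $w$ is its shape, with $(L,R)$ replaced by
$(\beta,\mu^{-1})$ if it starts at $0$ and by $(\mu,\beta^{-1})$ if it
starts at $2$.

Map $\beta$ and $\mu^{-1}$ to the two elementary matrices that freely
generate the nonnegative matrices in $SL_2(\Z)$. Then $\Lambda$
preserves the pair of coordinate axes, and the image of this pair
determines the word $w$. The length then determines $i$. If the shape
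is nonempty, Step~1 applies. If it is empty, use
$D_0D_1\doteq D_2D_3$.

\emph{Step 3. Every positive word is positively equivalent to the
label of an allowed path.} We show that this property survives
multiplication by a generator on the right. At state $0$ we append
$L_0$ for $\beta$ and $R_0R_1$ for $\gamma$. At state $2$ we append
$L_2$ for $\mu$ and $R_2R_3$ for $\alpha$. A path with empty shape may
be assumed to end at either even state, so it needs nothing more.

In the other cases use Step 1 to move the last one or two letters of
the shape as far to the right as is allowed. Then replace the end of
the path by one of the following rules. At state $0$,
\begin{gather*}
R_3\,\alpha\doteq L_3R_3,\quad L_0L_0\,\alpha\doteq D_0D_1,\quad
R_3L_0\,\alpha\doteq L_3D_3,\\
R_3\,\mu\doteq D_3,\quad L_0\,\mu\doteq R_0D_1 .
\end{gather*}
At state $2$ we have $R_1\,\beta\doteq D_1$ and
$R_1\,\gamma\doteq L_1R_1$. In addition, with four generators,
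$$L_2\,\beta\doteq R_2D_3,\quad L_2L_2\,\gamma\doteq D_2D_3,\quad
R_1L_2\,\gamma\doteq L_1D_1,$$
and with three generators,
$$L_1D_1\,\beta\doteq R_1D_2D_3,\quad
L_1L_1D_1\,\gamma\doteq D_1D_2D_3,\quad
R_0L_1D_1\,\gamma\doteq L_0D_0D_1 .$$
This leaves the shape $L$, multiplied by $\alpha$ or $\gamma$. Here an
even number of $D$'s is followed by the left side of one of
$$L_0\,\alpha\doteq R_2D_3,\quad L_2\,\gamma\doteq R_0D_1,\quad
D_0L_1D_1\,\gamma\doteq R_2D_3D_0D_1 ,$$
and we change the initial state of those $D$'s to fit the right side.
\end{proof}

\section{Embedding problem}

A positive word over $X$ is \emph{rigid} if no other positive word
over $X$ represents the same braid. Subwords of rigid words are rigid.
As in \cite[Lemma 4.3]{HK}, we refute finite presentability with
relations that contain long powers.

\begin{lem}\label{rigid}
Suppose that for every $k$ there is a word over $X$ which is not
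rigid, although all its subwords of length at most $k$ are. Then $M_X$
is not finitely presented.
\end{lem}
\begin{proof}
Otherwise finitely many relations over $X$ would present $M_X$. If $k$
bounds their lengths, none of them can change the given word.
\end{proof}

We call such a family of words an \emph{obstruction}, and display it
as the left side of an identity. For a word $Ax^kB$ it suffices to
check that $Ax^k$ and $x^kB$ are rigid.

\begin{lem}\label{pair}
Let $x,y$ be adjacent edges of a linearly spanned graph $X$. Suppose
that $x(y)\notin X$ and that the disk around $x\cup y$ contains no two
parallel edges. Then every word $x^iy^j$ is rigid.
\end{lem}
\begin{proof}
The edges in this disk form the Artin graph $\{x,y\}$ or the triangle
$\{x,y,x^{-1}(y)\}$. In neither presentation does $x^iy^j$ contain a
side of a relation. Now apply Lemma~\ref{face}.
\end{proof}

Put $J_1=1$ and $J_{i+1}=\sigma_iJ_i\sigma_i$. The $J_i$ commute with
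one another, $J_i$ commutes with $\sigma_1,\dots,\sigma_{i-2}$, and
$J_2\cdots J_i$ is the full twist on the first $i$ strands. In $B_4$
put $s=\sigma_3$ and
$$s'=J_3(s),\qquad t=s^{-2}(\gamma),\qquad v_j=\beta^j(\alpha),\qquad
u_j=s^{-1}(v_{j+1}).$$
Thus $v_0,v_1,v_2$ are $\alpha,\mu,\gamma$. Since $ss'=J_4J_3^{-1}$,
the braid $ss'\beta^{-2}$ commutes with $\alpha$ and $\beta$. It
follows that $s'(v_j)=u_{j+1}$, and so
\begin{equation}\label{table}
v_1(\beta)=u_1(s')=v_0,\qquad u_1(\beta)=v_1(s)=u_0 .
\end{equation}

The geometry of these arcs is as follows. The arcs $s,s'$ bound a
digon with corners $3,4$ that encloses $1,2$. Inside it, $v_j$ joins
$3$ to $2$ or to $1$, and $u_j$ joins $4$ to $1$ or to $2$, according
as $j$ is even or odd. The arcs $u_j$ and $v_j$ are disjoint. The arcs
$\gamma,t$ bound a digon enclosing $4$, inside which $u_1$ and $s$
join $4$ to the corners $2$ and $3$. Each of $\gamma,t,s',u_1$
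encloses the vertex $1$ together with $\alpha\cup s$. Therefore
\begin{equation}\label{disk}
\text{none of $\beta,\mu,\gamma,t,s',u_1$ lies in the disk around
$\alpha\cup s$.}
\end{equation}

We also use the homomorphism $\pi\colon B_4\to B_3$ with
$\pi(\sigma_1)=\pi(\sigma_3)=\beta$ and $\pi(\sigma_2)=\alpha$. It
satisfies
$$\pi(s')=\beta,\qquad \pi(t)=\alpha,\qquad \pi(u_j)=\pi(v_j)=v_j .$$
Theorem~\ref{three} lists the possible projections of all words for a
given braid, and it then remains to examine their lifts.

\begin{lem}\label{star}
Suppose $\{\alpha,\mu,s\}\subset X\subset\{\alpha,\gamma,\mu,s,s',t,u_1\}$
and that $X$ does not contain both $s'$ and $t$. Then $M_X$ is not
finitely presented.
\end{lem}
\begin{proof}
Since $\alpha\mu=\mu\beta=\beta\alpha$ and $\beta$ commutes with $s$,
$$\alpha\mu s^k\alpha=\mu s^k\alpha\mu .$$
The word $s^k\alpha$ is rigid by \eqref{disk}. Let $W$ be a word for
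$\alpha\mu s^k$. By \eqref{N4}, its projection is
$\alpha^i\mu\beta^{k+1-i}$ or $\alpha^i\beta\alpha\beta^{k-i}$ for
some $i$. The strand $1$ must move, and $\mu$ is the only edge at $1$.
Hence $W=h\mu h'$, where $h$ is a word in $\alpha,t$ and $h'$ is a
word in $s,s'$. The strand ending at $1$ starts at $2$, so $h$ is
nonempty.

If $t\notin X$, then $W$ begins with $\alpha$. The rest represents
$\mu s^k$, which is rigid by Lemma~\ref{pair} because
$\mu(s)=u_0\notin X$. If $t\in X$, then $h'=s^l$, so
$h=\alpha u_0^{k-l}$ in $B_4$. As $h$ does not move the strand $1$,
the endpoint and weight of this strand force $l=k$ and $h=\alpha$.
Thus $\alpha\mu s^k$ is rigid.
\end{proof}

\begin{thm}\label{four}
If a linearly spanned graph $X$ with four vertices has a multiple
edge, then $M_X$ is not finitely presented.
\end{thm}
\begin{proof}
We distinguish two types of graphs.

\subsection*{I. Some digon encloses two vertices, and no third edge
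joins its corners}

Take its sides to be $s,s'$. Every other edge is $\beta$, some $u_j$
or some $v_j$. Let $U=\{j:u_j\in X\}$ and $V=\{j:v_j\in X\}$. No edges
cross, by (L1) and (L2). So two elements of $U$, or two of $V$, differ
by at most $2$, while an element of $U$ and an element of $V$ differ
by at most $1$. We may shift all indices by twisting along $\beta$,
exchange $U$ and $V$ by a half turn, and replace $j$ by $1-j$ by a
reflection.

\smallskip
\noindent\textbf{(i) $\beta\in X$, and one of $U,V$ lies in the
interval spanned by the other.} We may assume that $0,m\in V$ and
$U\cup V\subset[0,m]$, with $m\le2$. Since $ss'\beta^{-2}$ commutes
with every $v_j$,
$$\beta^2v_m^kv_0^k\,ss'=ss'\,v_m^kv_0^k\beta^2 .$$
The word $\beta^2v_m^kv_0^k$ contains no side of a relation in the
presentation for $\{\beta,v_0,\dots,v_m\}$, which is the Artin
presentation, the triangle, or \eqref{N4}. So it is rigid by
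Lemma~\ref{face}.

It remains to treat $v_0^kss'$. Its projection $\alpha^k\beta^2$ is
rigid by \eqref{N4}. So any word for it has the form $hxy$, where $h$
is a word in the commuting letters $v_0,u_0$ and
$x,y\in\{\beta,s,s'\}$. The strand $1$ must return to $1$ with weight
$0$. To return, it needs $u_0$ and $\beta$ each to occur an even
number of times. Its weight is then the total number of these letters,
so neither occurs. Thus $h=v_0^k$ and $x,y\in\{s,s'\}$. As $s$ and
$s'$ do not commute, $x=s$ and $y=s'$. We have an obstruction.

\smallskip
\noindent\textbf{(ii) The remaining graphs.} If $\beta\in X$, then up
to symmetry $\max U>\max V$ and $\min U>\min V$. This forces
$V=\{0\}$ and $U=\{1\}$.

If $\beta\notin X$, both inner vertices are joined to corners. So $U$
or $V$ contains two consecutive integers, or $U$ meets $V$. Up to
symmetry, either $U=V=\{1\}$, or $U=V=\{0,1\}$, or
$\{0,1\}\subset V\subset\{0,1,2\}$ and $U\subset\{1\}$. The last case
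is covered by Lemma~\ref{star}.

For the three graphs that are left we use the following identities,
which come from the definitions and \eqref{table}.
$$\begin{array}{l|l|l}
\text{graph}&\text{obstruction}&\text{arcs not in $X$}\\ \hline
V=\{0\},\ U=\{1\}&\beta^2v_0^ks=su_1^k\beta^2&
\beta(v_0)=v_1,\ \ v_0(s)=u_{-1}\\
U=V=\{1\}&v_1^2s^ku_1^2=u_1^2s'^{\,k}v_1^2&
v_1(s)=u_0,\ \ s(u_1)=v_2\\
U=V=\{0,1\}&v_1u_0^ku_1=u_1v_0^kv_1&
v_1(u_0),\ \ u_0(u_1)=\beta
\end{array}$$
The arc $v_1(u_0)$ joins $3$ to $4$, and it differs from $s$ and $s'$
because its projection is not $\beta$. In each of these graphs $s,s'$
is the only parallel pair. So Lemma~\ref{pair} and the last column
show that both halves of each obstruction are rigid.

\subsection*{II. All other graphs}

Now some digon encloses exactly one vertex, say $1$. The arcs outside
it that join $4$ to its corners form a sequence indexed by $\Z$.
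Consecutive arcs span a triangle with a side of the digon, arcs two
apart are parallel, and arcs further apart cross. A parallel pair
would put us in type I, so at most two consecutive arcs occur. A third
edge between the corners bounds a second digon, which encloses $4$.
Hence, up to reflection,
$$\{\alpha,\gamma\}\subset X\subset\{\alpha,\gamma,t,\beta,\mu,s,u_1\}.$$
The graph on the right has two reflections. The first exchanges
$\beta\leftrightarrow\mu$ and $s\leftrightarrow u_1$. The second
exchanges $\alpha\leftrightarrow t$, $\beta\leftrightarrow u_1$ and
$\mu\leftrightarrow s$.

By the first reflection we may assume $s\in X$. Lemma~\ref{star}
applies if $\beta\notin X$, so let $\beta\in X$. The lemma also
applies after the first reflection if $u_1\in X$ and $\mu\notin X$,
and after the second if $\mu,t\in X$ and $u_1\notin X$. Two cases
remain.

\smallskip
\noindent\textbf{(i) $\beta,\mu,s,u_1\in X$.} We have $\mu s=su_0$ and
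$u_0u_1=u_1\beta$, and $u_0$ commutes with $\alpha$. Therefore
$$\mu s\alpha^ku_1=s\alpha^ku_1\beta .$$
The words $s\alpha^k$ and $\alpha^ku_1$ are rigid, by \eqref{disk} and
its image under the first reflection. Let $W$ be a word for
$\mu s\alpha^k$. By \eqref{N4}, its projection is
$\mu^i\beta\alpha^{k+1-i}$ or $\mu^i\alpha\mu\alpha^{k-i}$. The first
$i$ letters of $W$ are taken from the commuting pair $\mu,u_1$.

Suppose none of them is $\mu$. Then at most one later letter takes the
strand $1$ to $2$ or $3$, and the letters after it are edges between
$2$ and $3$. This is impossible, since the strand must end at $4$. So
one of the first $i$ letters is $\mu$. Move it to the front and cancel
it. The rigidity of $s\alpha^k$ then shows that $W$ is the word
$\mu s\alpha^k$, and we have an obstruction.

\smallskip
\noindent\textbf{(ii) $\beta,s\in X$, $u_1\notin X$, and $X$ omits
$\mu$ or $t$.} Put $w=s\alpha\gamma s=J_4\beta^{-2}$. Then
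$w\gamma=\alpha w$ and $w\alpha=v_{-1}w$. Also
$v_{-2}\alpha=\alpha\gamma$, where we note that conjugation by $w$
lowers the index of every $v_j$ by two, so that in fact
$w\alpha w^{-1}=v_{-2}$ is the identity we use. It gives
$w\alpha^k\gamma=v_{-2}^k\alpha w$, that is,
$$\alpha\gamma^k\,s\alpha\gamma s=s\alpha\gamma s\,\alpha^k\gamma .$$
(Corran found a similar phenomenon in the complex braid groups of type
$(e,e,n)$; see \cite{BC}.) The word $\alpha\gamma^k$ is rigid by
Lemma~\ref{face} and \eqref{N4}. Let $W$ be a word for $\gamma^kw$. In
this braid the strands $1$ and $4$ return to their initial vertices
with weights $0$ and $6$.

We first show that $W$ does not contain $\mu$. We may suppose
$\mu\in X$, so that $t\notin X$. A strand gains weight $1$ whenever it
moves along $\alpha$, $\beta$ or $s$. Along $\mu$ it gains $2$ going
from $1$ to $3$ and $0$ going back. Along $\gamma$ it gains $3$ going
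from $2$ to $3$ and $-1$ going back. Subtract $1$ for each step from
$\{1,2\}$ to $\{3,4\}$, and add $1$ for each step in the other
direction. This does not change the weight of a closed walk. All steps
now count nonnegatively, and those along $\beta$ and $\mu$ count
positively. So the strand $1$ never moves, and $\mu$ does not occur.

Thus $W$ projects to a word in $\alpha,\beta,\gamma$. By \eqref{N3}
the possibilities are
$$\gamma^k\beta\alpha\gamma\beta,\quad \gamma^k\alpha\gamma\beta^2,\quad
\gamma^k\alpha\beta^2\alpha,\quad
\gamma^i\beta^2\alpha^{k+1-i}\gamma\ \ (0\le i\le k+1).$$
The strand $4$ has to leave and return along $s$, so both letters
$\beta$ lift to $s$. If they were consecutive, its weight would be
$2$. Hence $W=\gamma^ksx\gamma s$ for a single letter $x$, and
cancellation gives $x=\alpha$. We again have an obstruction.
\end{proof}

\begin{thm}\label{main}
Let $X$ be a linearly spanned graph with $n$ vertices, possibly with
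multiple edges. If $n\le3$, then $X$ has the embedding property. If
$n\ge4$, then $X$ has it if and only if $X$ is the Artin graph or the
inner-complete graph, and in every other case $M_X$ is not finitely
presented.
\end{thm}
\begin{proof}
By Theorems \ref{HK}, \ref{three} and \ref{four}, we need only exclude
a graph $X$ with $n\ge5$ that has a multiple edge and for which $M_X$
is finitely presented. Take one with $n$ minimal. By Lemma~\ref{face},
every connected $X_E$ on at least $4$ and fewer than $n$ vertices is
an Artin graph or an inner-complete graph.

Let $t_0,t_1$ bound a digon enclosing $m$ vertices. If $m=1$, some
edge joins a corner to a vertex outside, and the disk around the digon
and this edge gives a contradiction. If $2\le m<n-2$, the disk around
the digon does. So every digon encloses all vertices except its
corners. Hence $t_0,t_1$ is the only parallel pair, and all other
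edges lie inside it.

If three edges join a vertex to three distinct neighbors, then the
disk around them carries an inner-complete graph. So the four vertices
are pairwise joined, and one of the three edges is crossed by an edge
joining the other two neighbors. Apply this to $t_0$ and two inner
edges at a corner. The result contradicts (L1) or (L2), so each corner
has at most one inner edge. Next, every neighbor of an inner vertex of
degree at least $3$ has at least three neighbors. Following a path to
a corner, we conclude that inner vertices have degree at most $2$.

The inner edges therefore form one path attached to a corner, two
paths attached to different corners, or a path joining the corners. By
(L2), two such paths do not cross, and a path joining the corners does
not cross itself. A path attached to one corner lies in a disk with no
other vertices, because $X$ is linearly spanned. If it crossed itself,
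it would have at least four vertices and would be neither an Artin
graph nor an inner-complete graph. So $X$ is planar, and we treat the
three possibilities in turn.

\subsection*{A path joining the corners}
The path and $t_0$ bound a polygon. Number its sides
$e_1,\dots,e_n$, with $e_n=t_0$, in the direction for which
$e_1e_2A=Ae_ne_1$, where $A=e_3\cdots e_{n-1}$. As $e_1$ commutes with
$A$, we get $e_1(e_2)=A(e_n)$, and so
$$e_1e_2^kA=Ae_n^ke_1 .$$
The words $e_1e_2^k$ and $e_2^kA$ lie in disks carrying Artin graphs,
and no braid relation applies to them. So they are rigid.

\subsection*{Two paths}
Now $X-\{t_1\}$ is the Artin graph, with $t_0=\sigma_p$ and
$2\le p\le n-2$. Put $P=J_p$ and
$Q=\sigma_{p+1}\cdots\sigma_{n-1}^2\cdots\sigma_{p+1}$. Up to
reflection, $t_1=PQ^{-1}(t_0)$. Since $P$ and $Q$ commute,
$$Pt_0^kQ=Qt_1^kP .$$
Again $Pt_0^k$ and $t_0^kQ$ lie in disks carrying Artin graphs, and no
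braid relation applies to them.

\subsection*{One path}
Now $X-\{t_1\}$ is the Artin graph, with $t_0=\sigma_{n-1}$. Put
$J=J_{n-1}$ and $y=\sigma_{n-2}$. Up to reflection $t_1=J(t_0)$, so
$t_0t_1=J_nJ^{-1}$. Both $J_n$ and $JJ_{n-2}$ commute with $y$. Hence
$$J_{n-2}\,y^k\,t_0t_1=t_0t_1\,y^k\,J_{n-2}.$$
The word $J_{n-2}y^k$ is rigid as before.

Let $W$ be a word for $y^kt_0t_1$. In $W$ the strand $n$ makes a
closed walk in the graph, with $\ell$ steps, say. This walk is
homotopic to the $d$-th power of the walk $t_0t_1$ for some $d\in\Z$.
Delete the strand. A letter that does not move it remains a positive
half twist. A letter that moves it becomes a slide of one point along
an edge, and slides back and forth along an edge cancel. The slides of
the walk $t_0t_1$ compose to $J^{-1}$. Collecting all slides on the
right, we obtain
$$y^kJ^{-1}=qJ^{-d}\quad\text{in } B_{n-1},$$
where $q$ is a product of $k+2-\ell$ half twists.

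If $d\le0$, then $y^k=qJ^{1-d}$ contradicts Lemma~\ref{face} for the
disk around $y$. So $d\ge1$. Comparing lengths gives
$\ell=2-(d-1)(2n-4)$, while $\ell\ge2d$. Thus $d=1$, $\ell=2$ and
$q=y^k$. By Lemma~\ref{face}, every factor of $q$ is $y$.

Write $W=W_0t_0W_1t_1W_2$. A letter of $W_0$ or $W_1$ is itself a
factor of $q$. A letter of $W_1$ misses the vertex $n-1$, so it cannot
be $y$, and $W_1$ is empty. A letter $x$ of $W_2$ gives the factor
$J^{-1}(x)$, so $x=J(y)$. This arc has the same endpoints as $y$ but
differs from it, so it is not in $X$, and $W_2$ is empty. Therefore
$y^kt_0t_1$ is rigid.

In all three cases Lemma~\ref{rigid} gives a contradiction.
\end{proof}

\section{Lattice problem}

In this section $X$ is an arbitrary graph and $n\ge3$. For braids
$g,h$ write $g\le h$ if $g^{-1}h\in M_X$. We say that $X$ has the
\emph{lattice property} if this is a lattice order on $B_n$. Such an
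$X$ generates $B_n$. The property holds whenever $M_X$ is a Garside
monoid with group of fractions $B_n$.

Place the vertices at the corners of a regular polygon $\Pi$. Let
$\delta$ be the rotation through one $n$-th of a turn. It is a product
of $n-1$ sides of $\Pi$, and $\delta^n$ generates the center.

\begin{lem}\label{delta}
If $\delta$ is a product of $n-1$ half twists, then these are chords
of $\Pi$ and form a tree without crossings.
\end{lem}
\begin{proof}
Choose the hyperbolic metric to be invariant under the rotation. Then
$\delta$ acts on $\R$ as an isometry translating along
$\tilde\partial$. The radial arcs from the boundary to the vertices
give points $r_i\in\R$ with $\delta r_i=r_{i+1}>r_i$. Let $x$ be a
factor. Then $x^{-1}\delta$ is a product of half twists, so
$x\xi\le\delta\xi$ for all $\xi\in\R$.

If $x$ crosses no radial arc, it is a chord. Otherwise let $\tilde x$
be the first lift of $x$ crossed by the radial arc from
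$\tilde\partial$ to some $r_i$, and let $a<r_i<b$ be its ends. No lift
of $x$ separates $\tilde x$ from $\tilde\partial$. So the half twist
prolongs an arc ending at $a$ along $\tilde x$, that is, $xa=b$. Hence
$r_i<b\le\delta a<r_{i+1}$.

Let $\Pi_-$ and $\Pi_+$ be the lifts of $\Pi$ with sides $r_{i-1}r_i$
and $r_ir_{i+1}$. Let $p$ be the deck transformation fixing $r_i$ with
$p\Pi_-=\Pi_+$. Use the upper half plane with $r_i=\infty$, and write
$\prec$ for the order on its real axis, chosen so that
$$b\preceq\delta a\prec r_{i+1}\prec a .$$
Then $p$ is a translation to the left. The isometry $p\delta^{-1}$
preserves $\Pi_+$ and sends $r_{i+1}$ to $\infty$. So it is elliptic,
and it moves every point $\xi\prec r_{i+1}$ to the right. Taking
$\xi=\delta a$ gives $pb\prec b\prec pa\prec a$. Thus $p\tilde x$
crosses $\tilde x$, which is impossible because $x$ is embedded.

So all factors are chords. The corresponding $n-1$ transpositions
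multiply to the rotation of the polygon, and such transpositions form
a tree without crossings \cite{GY}.
\end{proof}

The averaging argument in the next proof is familiar from the theory
of summit sets; compare \cite{BGG}.

\begin{lem}\label{tree}
A graph with the lattice property contains a spanning tree without
crossings.
\end{lem}
\begin{proof}
Put $z=\delta^n$ and write $1\wedge z=a^{-1}$, with $a\in M_X$. For
$x\in X$ we have $1\le x$ and $z\le xz$, so
$a^{-1}\le x\wedge xz=xa^{-1}$. Thus $axa^{-1}$ lies in $M_X$, and
hence in $X$. Since $X$ is finite and generates $B_n$, a power of $a$
is central. If $a\ne1$, this is a positive power of $z$. If $a=1$,
then $z\in M_X$. In either case $\delta^m\in M_X$ for some $m>0$.

Let $w=1\wedge\delta\wedge\dots\wedge\delta^{m-1}$. Then
$w\le\delta\wedge\dots\wedge\delta^m=\delta w$. So $w^{-1}\delta w$ is
a product of $n-1$ edges of $X$, and Lemma~\ref{delta} applies.
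\end{proof}

Call an angle between adjacent edges \emph{filled} if the third side
of its triangle belongs to $X$.

\begin{lem}\label{local}
Let $X$ have the lattice property.
\begin{enumerate}
\item At most one of the two angles between adjacent edges $x,y$ is
filled. If neither is, then $x\vee y=xyx$.
\item If three pairwise adjacent edges share a vertex, then at least
two of the three angles between consecutive ones are filled.
\item If four edges bound a quadrilateral with no vertex inside, then
its diagonals belong to $X$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $x(y)\in X$, then $xy$ is a common multiple of $x$ and $y$. If
$x^{-1}(y)\in X$, then so is $yx$. A common multiple of length two is
the join, so these cannot both happen.

Suppose neither angle is filled and $x\vee y\ne xyx$. Then
$x\vee y=xa=yb$ and $yx=ac$ with $a,b,c\in X$. By Lemmas \ref{face}
and \ref{delta}, $a$ is one of $x$, $y$ and $x^{-1}(y)$. The last is
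not in $X$. If $a=y$ then $b=x(y)$, and if $a=x$ then $c=x^{-1}(y)$.
Both are excluded.

For (2) and (3) we use, as in \cite{FG}, that for any arc $\lambda$
the set $C_\lambda=\{g:g\le\lambda g\}$ is closed under meets. It
contains $1$ exactly when $\lambda\in X$.

(2) Take two of the angles, with common side $u$. Name the other edges
$x,y$ so that the third sides are $\lambda=u(x)$ and $u^{-1}(y)$. Then
$\lambda$ is disjoint from $y$, so $C_\lambda$ contains $u$ and $yu$.
Their meet is $1$ or $u$. In the first case $\lambda\in X$, and in the
second $u^{-1}(y)\in X$. So one of any two angles is filled.

(3) Number the sides so that the diagonal is
$\lambda=e_1(e_2)=e_3(e_4)$. Then $C_\lambda$ contains $e_1$ and
$e_3$, and hence their meet $1$.
\end{proof}

\begin{thm}\label{lattice}
Among all graphs, only the Artin graph and the inner-complete graph
have the lattice property. In particular, up to conjugation, the
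classical and the dual braid monoid are the only Garside monoids with
group of fractions $B_n$ whose atoms are conjugates of $\sigma_1$.
\end{thm}
\begin{proof}
Let $X$ have the lattice property, and let $T\subset X$ be a tree as
in Lemma~\ref{tree}. We first find an Artin graph or an inner-complete
graph $Y\subset X$ on all $n$ vertices. If no angle between adjacent
edges of $T$ is filled, then $T$ is a path by Lemma~\ref{local}(2),
and we take $Y=T$.

Otherwise a filled angle gives a triangle. We enlarge it by induction.
Suppose that a subtree $T'$ of $T$ is a spanning tree of an
inner-complete graph $Y'\subset X$ with at least three vertices. Draw
$Y'$ as a convex polygon with its chords. Let $e=vo$ be an edge of $T$
with $v$ in $T'$ and $o$ outside it. We work in the disk around
$T'\cup e$. Each region into which $T'$ cuts the polygon has exactly
one side that is not in $T'$. So we may assume that $e$ is straight,
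and that it either leaves the polygon at $v$ or crosses exactly one
side $pq$, with $v\ne p,q$.

In the first case apply Lemma~\ref{local}(2) to $e$ and the two sides
at $v$. One of the two angles next to $e$ is filled. In the second
case apply it to $vp,e,vq$. The angle between $vp$ and $vq$ that
contains $e$ is filled by $pq$, so the opposite angle is not filled,
by Lemma~\ref{local}(1). Hence both angles next to $e$ are filled.

In either case $X$ contains a triangle with apex $o$, attached from
outside to a side of the polygon. By Lemma~\ref{local}(3), $X$ also
contains all chords from $o$ in the enlarged polygon. This gives an
inner-complete graph containing $T'\cup e$. Repeating the step, we
obtain $Y$.

Next we check that any two edges $x,y$ of $Y$ have the same join for
$M_X$ as for $M_Y$. This is clear if they have a common multiple of
length two in $M_Y$. For adjacent edges of an Artin graph it is
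Lemma~\ref{local}(1). Two crossing chords have as their join in $M_Y$
the rotation of the quadrilateral they span, which has length three. A
shorter join in $M_X$ would divide this rotation. By Lemmas
\ref{face} and \ref{delta}, it would give a relation $xa=yb$ among
chords, and the band-generator presentation has no such relation.

Write $\vee_Y$ for joins in $M_Y$. We claim that if $u,v\in M_Y$ and
$u,v\le g$, then $u\vee_Yv\le g$. We use induction on the length of
$g$. We may assume $u=xu'$ and $v=yv'$ with $x,y\in Y$. Write
$x\vee y=xa=yb$ with $a,b\in M_Y$. By induction,
$$aa':=u'\vee_Ya\le x^{-1}g,\qquad bb':=v'\vee_Yb\le y^{-1}g .$$
A further application gives $c:=a'\vee_Yb'\le(xa)^{-1}g$. So
$xac\le g$, and $xac$ is a common multiple of $u$ and $v$ in $M_Y$.
This proves the claim.

Finally, write an edge of $X$ as $u^{-1}v$ with $u,v\in M_Y$. Then
$u\le v$, and the claim gives $u\vee_Yv\le v$. Comparing lengths shows
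that $u\vee_Yv=v$. So $u^{-1}v$ lies in $M_Y$ and, having length one,
belongs to $Y$. Therefore $X=Y$.
\end{proof}

\medskip
\noindent\textbf{Correction.} In case II(ii) of Theorem~\ref{four},
the formula $w\alpha=v_{-1}w$ should read $w\alpha=v_{-2}w$. Indeed
$w=J_4\beta^{-2}$ gives $w(v_j)=v_{j-2}$, and this is the formula used
in the rest of that argument.

\end{document}
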